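# Screening of gluonic η′ production in proton-nucleon collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete tree amplitude for $NN\to NN\eta$ and $NN\to NN\eta'$ in the $U_A(1)$-extended chiral Lagrangian with physical quark masses. The gluon-induced contact interaction proposed for these reactions is accompanied by $\eta$ and $\eta'$ exchange of the same order. Their sum is proportional to the nucleon form factor of the topological charge density. If the gluonic coupling $g_{QNN}$ explains the small singlet axial charge, this sum vanishes at the $\eta'$ threshold for $g_A^{(0)}=0.31$, within the measured range. We relate the gluonic amplitude to the $\eta'N$ scattering length to all orders in s-channel rescattering, and bound it by unitarity. We also show that the $pn/pp$ ratio is not a test of flavour-blind production.

## 1 Introduction

The $\eta'$ owes much of its mass to the axial anomaly, so its interactions with nucleons are a natural place to look for gluonic degrees of freedom at low energy [1, 2, 3].

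There are now several relevant measurements. COSY-11 has set an upper limit on $pn\to pn\eta'$ [4], and has found ${\rm Re}\,a_{\eta'p}=0.00\pm0.43$ fm for the $\eta'p$ scattering length [5]. Photoproduction gives $|a_{\eta'p}|=0.40\pm0.06$ fm [6]. Recent signals of $\eta'$ attraction in nuclei have renewed interest in the sign and size of this quantity [7].

The theory of the gluonic contribution to $pN\to pN\eta'$ is due to Bass [1, 2]. One ingredient is the flavour-singlet Goldberger-Treiman relation [8]

$$
Mg_A^{(0)}=\sqrt{\tfrac32}\,F_0\,(g_{\eta_0NN}-g_{QNN}). \tag{1}
$$

Here $M$ is the nucleon mass, and $g_{QNN}$ is the irreducible coupling of the topological charge density $Q$ to the nucleon. Suppose that $g_{QNN}$ accounts for the whole difference between $g_A^{(0)}$ and its OZI value $g_A^{(8)}\simeq0.58$. Then $g_{QNN}\sim2.45$ [1]. We call this assumption the *spin scenario*.

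The second ingredient is a coupling $\mathcal C\,Q^2\bar NN/F_0^4$. Eliminating $Q$ produces the contact term

$$
\mathcal L_{\rm contact}=-\frac{g_{QNN}\,\tilde m_{\eta_0}^2\,\mathcal C}{3F_0^2}\;\eta_0\,(\bar Ni\gamma_5N)(\bar NN), \tag{2}
$$

where $\tilde m_{\eta_0}$ is the gluonic mass. (This coefficient agrees with Ref. [2] and with Eq. (26) of Ref. [1]. Eq. (3) of Ref. [1] omits the factor $1/3$.)

Two conclusions were drawn from (2). First, a moderate $\mathcal C$ could saturate the measured threshold amplitude $|\mathcal A|=0.21\ {\rm fm}^4$ for $pp\to pp\eta'$. Second, since glue is flavour-blind, the ratio $R=\sigma(pn\to pn\eta')/\sigma(pp\to pp\eta')$ should approach unity as the gluonic share grows. The second conclusion motivated the measurement in [4].

Do these conclusions hold for the full amplitude?

We find that the whole $\mathcal C$ dependence of the tree amplitude at threshold is

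$$
\mathcal A_Q=\frac{\mathcal C}{F_0^4}\,\langle0|Q|\eta'\rangle\;f(-Mm_{\eta'}), \tag{3}
$$

where $f(t)$ is the form factor of $Q$ in the nucleon. The contact term (2) keeps only the limit of $f$ at infinite $t$. In the spin scenario the complete result is

$$
\frac{\mathcal A_Q}{\mathcal A_{\rm contact}}=\frac{g_A^{(0)}-0.31}{g_A^{(0)}-0.58}. \tag{4}
$$

Throughout the range $g_A^{(0)}=0.2$–$0.35$ used in [1], the gluonic cross-section is therefore more than ten times smaller than the contact estimate. We also eliminate $\mathcal C$ in favour of a scattering length, and show that purely gluonic, flavour-blind interactions can give any $R\ge\frac12$.

The closest earlier calculation is that of Bernard, Kaiser and Meißner [9]. They evaluated relativistic threshold graphs and fixed $\eta$ rescattering in $pp\to pp\eta$ from the $\eta N$ scattering length. We use their method and normalisation. Their model and later meson-exchange models [10] contain no $Q$ vertices. The coupling $\mathcal C$ has been included in meson-baryon rescattering for photoproduction [11]. Screening of topological charge by the $\eta'$ is well known [8, 12], as is the forward value of $f$ [13]. To our knowledge, the amplitude (3) and its consequences have not been given before.

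Section 2 derives $f(t)$ from the effective Lagrangian, and Section 3 gives the complete tree amplitude. Section 4 treats screening and $\eta'N$ rescattering. Section 5 deals with the isospin ratio, and Section 6 states the range of validity.

## 2 The low-energy effective Lagrangian

We use the Lagrangian of Ref. [1] with exact isospin symmetry. Its meson part [14] is

$$
\mathcal L_{\rm m}=\frac{F_\pi^2}{4}{\rm Tr}\big[\partial^\mu U\partial_\mu U^\dagger+\chi_0(U+U^\dagger)\big]+\frac i2Q\,{\rm Tr}\big[\log U-\log U^\dagger\big]+\frac{3Q^2}{\tilde m_{\eta_0}^2F_0^2}, \tag{5}
$$

with $U=\exp(i\phi/F_\pi+i\sqrt{2/3}\,\eta_0/F_0)$ and $\chi_0={\rm diag}(m_\pi^2,m_\pi^2,2m_K^2-m_\pi^2)$. The anomaly in the singlet current is $6Q$ in this normalisation.

The field $\eta_0$ enters only through $\eta_0/F_0$. Rescaling $\eta_0$, $\tilde m_{\eta_0}$ and $\mathcal C$, we may set $F_0=F_\pi\equiv F$. From now on we abbreviate $\tilde m\equiv\tilde m_{\eta_0}$.

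With $J^\mu=\bar N\gamma^\mu\gamma_5N$ and $J^\mu_a=\bar N\gamma^\mu\gamma_5\tau_aN$, the nucleon part is

$$
\begin{aligned}
\mathcal L_N={}&\bar N(i\gamma_\mu D^\mu-M)N-\frac{g_A^{(3)}}{2F}\partial_\mu\pi_aJ_a^\mu-\frac1{2F}\Big[\frac{g_A^{(8)}}{\sqrt3}\partial_\mu\eta_8+\sqrt{\tfrac23}\,g_A^{(0)}\partial_\mu\eta_0\Big]J^\mu\\
&-\frac{\mathcal G_{QNN}}{2M}\,\partial_\mu Q\,J^\mu+\frac{\mathcal C}{F^4}\,Q^2\bar NN+\dots
\end{aligned}\tag{6}
$$

The omitted terms contain hyperons or at least three mesons. We measure $g_{QNN}=\mathcal G_{QNN}F\tilde m^2/\sqrt6$ in units of axial charge:

$$
\delta=\sqrt{\tfrac32}\,\frac FM\,g_{QNN}. \tag{7}
$$

The spin scenario is $\delta=g_A^{(8)}-g_A^{(0)}$.

### 2.1 The topological charge density in the nucleon

Define $j=\partial_\mu J^\mu/2M$, which equals $\bar Ni\gamma_5N$ between on-shell nucleons. Let $\phi_q$, $q=u,d,s$, be the canonically normalised flavour-diagonal mesons, so that $\eta_0=\sum_q\phi_q/\sqrt3$. Their masses and isoscalar axial charges are

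$$
\mu_u^2=\mu_d^2=m_\pi^2,\qquad\mu_s^2=2m_K^2-m_\pi^2,
$$

$$
\Delta_u=\Delta_d=\tfrac16\big(2g_A^{(0)}+g_A^{(8)}\big),\qquad\Delta_s=\tfrac13\big(g_A^{(0)}-g_A^{(8)}\big).
$$

After an integration by parts, the terms of (5) and (6) which determine the response to $j$ are

$$
\mathcal L_2=\sum_q\Big[\tfrac12(\partial\phi_q)^2-\tfrac12\mu_q^2\phi_q^2+\frac{\sqrt2}F\phi_q(M\Delta_qj-Q)\Big]+\frac{3Q^2+2M\delta\,Qj}{\tilde m^2F^2}. \tag{8}
$$

At squared momentum $t$, the meson equations give $\phi_q=\sqrt2\,d_q(M\Delta_qj-Q)/F$, with $d_q=1/(\mu_q^2-t)$. Substituting this back,

$$
\mathcal L_2\mapsto\frac1{F^2}\Big[\mathcal D\,Q^2-2Mn\,Qj+M^2j^2\sum_q\Delta_q^2d_q\Big], \tag{9}
$$

where

$$
\mathcal D(t)=\frac3{\tilde m^2}+\sum_qd_q,\qquad n(t)=\sum_q\Delta_qd_q-\frac\delta{\tilde m^2}. \tag{10}
$$

The stationary point is $Q=Mnj/\mathcal D$. Hence

$$
\langle N(p')|Q|N(p)\rangle=Mf(t)\,\bar u'i\gamma_5u,\qquad f(t)=\frac{n(t)}{\mathcal D(t)}. \tag{11}
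$$

At this point (9) equals $\frac12V_0j^2$. The isoscalar and isovector nucleon-nucleon kernels are thus

$$
V_0(t)=\frac{2M^2}{F^2}\Big[\sum_q\Delta_q^2d_q-\frac{n^2}{\mathcal D}\Big],\qquad V_1(t)=\frac{\big(Mg_A^{(3)}/F\big)^2}{m_\pi^2-t}. \tag{12}
$$

### 2.2 Contact and pole terms

We may instead eliminate $Q$ first. Equation (8) gives

$$
Q=\frac{\tilde m^2F}{\sqrt6}\,\eta_0-\frac{M\delta}3\,j. \tag{13}
$$

Write $\eta_0=\cos\theta\,\eta'-\sin\theta\,\eta$ and $\eta_8=\sin\theta\,\eta'+\cos\theta\,\eta$. The overlaps $z_P=\langle0|Q|P\rangle$, for $P=\eta,\eta'$, and the $\eta'$-nucleon coupling are then

$$
\begin{aligned}
z_{\eta'}&=\frac{\tilde m^2F}{\sqrt6}\cos\theta,\qquad z_\eta=-\frac{\tilde m^2F}{\sqrt6}\sin\theta,\\
g_{\eta'NN}&=\frac MF\Big[\sqrt{\tfrac23}\,\big(g_A^{(0)}+\delta\big)\cos\theta+\frac{g_A^{(8)}}{\sqrt3}\sin\theta\Big].
\end{aligned}\tag{14}
$$

The coupling $g_{\eta NN}$ follows on replacing $(\cos\theta,\sin\theta)$ by $(-\sin\theta,\cos\theta)$. Taking the nucleon matrix element of (13) gives a second form of (11):

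$$
f(t)=-\frac\delta3+\frac1M\sum_{P=\eta,\eta'}\frac{z_P\,g_{PNN}}{m_P^2-t}. \tag{15}
$$

Inserting (13) into $\mathcal CQ^2\bar NN/F^4$ produces the contact term (2) as the cross term. The same substitution produces an $\eta_0^2\bar NN$ vertex. That vertex, combined with $\eta$ and $\eta'$ exchange, supplies the poles in (15). Since $g_{PNN}$ itself contains $g_{QNN}$, the poles contribute at the same order $\mathcal Cg_{QNN}$ as (2).

The anomaly requires this cancellation. In the chiral limit (11) becomes

$$
f(t)=\frac{g_A^{(0)}\tilde m^2+\delta\,t}{3(\tilde m^2-t)}. \tag{16}
$$

Thus $f(0)=g_A^{(0)}/3$, as the Ward identity demands. At $t=0$ the poles cancel the explicit $g_{QNN}$ term completely.

## 3 Proton-nucleon collisions

### 3.1 The complete tree amplitude

Consider $N(p_1)N(p_2)\to N(p_1')N(p_2')P(k)$. We use $S=1+iT$ and $\bar uu=1$, and treat $Q$ as one component of the boson propagator.

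A tree graph has two baryon lines joined by a single bosonic path. The outgoing meson cannot attach to this path, because parity forbids a vertex with three pseudoscalars. It therefore attaches to one baryon line, say line 1. Line 2 then has a single linear vertex, so the exchanged boson is non-strange.

On line 1 the two bosons attach either at one vertex or at two. The two-meson vertex in $D_\mu$ is a commutator, which vanishes here because $\eta_8$ and $\eta_0$ commute with all non-strange meson matrices. Only the $\mathcal C$ vertex and the two nucleon-pole graphs remain.

The $\mathcal C$ vertex contributes $2\mathcal Cz_P\bar u_1'u_1/F^4$ times the matrix element (11) on line 2.

In the pole graphs, every linear vertex has pseudovector form, including that of $Q$. Let the couplings be $g$ and $g'$, and let the intermediate nucleon have momentum $\ell=p_1'+k$ or $\ell=p_1-k$. Write $\hat\ell=\gamma_\mu\ell^\mu$. By the Dirac equation, each graph equals

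$$
-\frac{gg'}{4M^2}\,\bar u_1'\frac{(\hat\ell-M)^3}{\ell^2-M^2}u_1=-\frac{gg'}{4M^2}\,\bar u_1'\Big[(\hat\ell-M)-2M+\frac{4M^2(\hat\ell-M)}{\ell^2-M^2}\Big]u_1 .
$$

Between the spinors, $\hat\ell-M=\pm\hat k$ for the two graphs. Their sum is $gg'\,\bar u_1'Bu_1$, where

$$
B=\frac1M-\hat k\Big[\frac1{(p_1'+k)^2-M^2}-\frac1{(p_1-k)^2-M^2}\Big]. \tag{17}
$$

Summing over the exchanged fields with (12), and setting $t=(p_2-p_2')^2$, we obtain

$$
T_{12}=(\bar u_2'i\gamma_5u_2)\;\bar u_1'\Big\{\frac{2\mathcal C}{F^4}z_PMf(t)+g_{PNN}\big[V_0(t)+\vec\tau_1\!\cdot\!\vec\tau_2\,V_1(t)\big]B\Big\}u_1. \tag{18}
$$

The complete tree amplitude at any energy is $T_{12}+T_{21}$, antisymmetrised in the final nucleons.

### 3.2 Threshold

Write $m=m_P$. At threshold the incoming nucleons have momenta $\pm\vec p$ and energy $E=M+m/2$, and all final particles are at rest. Then

$$
t=-Mm,\qquad(p_1'+k)^2=(M+m)^2,\qquad(p_1-k)^2=M^2-2Mm,\qquad\bar u_1'\hat k=m\bar u_1'.
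$$

It follows that $B$ can be replaced by $m/[2M(2M+m)]$. The spinor products are

$$
\bar u'u=\mathcal N,\qquad\bar u'i\gamma_5u=i\mathcal N\frac{\vec\sigma\cdot\vec p}{E+M},\qquad\mathcal N^2=\frac{E+M}{2M}. \tag{19}
$$

Consequently

$$
T_{12}+T_{21}=i(\vec\sigma_1-\vec\sigma_2)\cdot\vec p\;\big(X+\vec\tau_1\!\cdot\!\vec\tau_2\,Y\big), \tag{20}
$$

with

$$
X=\mathcal A_Q+\rho\,g_{PNN}V_0,\qquad Y=\rho\,g_{PNN}V_1,\qquad\mathcal A_Q=\frac{\mathcal C}{F^4}z_Pf,\qquad\rho=\frac m{4M^2(2M+m)}. \tag{21}
$$

All form factors are evaluated at $t=-Mm$. This proves (3).

Let $\Pi_\sigma$ and $\Pi_\tau$ exchange the spins and isospins. The final momenta are equal, so antisymmetrisation multiplies (20) from the left by $1-\Pi_\sigma\Pi_\tau$. For total isospin $I=1$ and $I=0$ respectively,

$$
T_{1,0}=\mathcal A_{1,0}\,(1\mp\Pi_\sigma)\,i(\vec\sigma_1-\vec\sigma_2)\cdot\vec p,\qquad\mathcal A_1=X+Y,\qquad\mathcal A_0=X-3Y. \tag{22}
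$$

Since $\Pi_\sigma(\vec\sigma_1-\vec\sigma_2)=i\vec\sigma_1\times\vec\sigma_2$, the amplitude $\mathcal A_1$ is the $\mathcal A$ of Refs. [1, 9]. As a check, replacing the emitted meson by a $\pi^0$ in $Y$ gives $g_{\pi NN}^3/[4M^2(M+m_\pi)(2M+m_\pi)]$, which is Eq. (12) of Ref. [9].

## 4 Screening and η′N rescattering

### 4.1 How much of the contact term survives?

By (15), $\mathcal A_Q/\mathcal A_{\rm contact}=-3f/\delta$. In the chiral limit, (16) with $m=\tilde m$ gives

$$
\frac{\mathcal A_Q}{\mathcal A_{\rm contact}}=\frac{M-m\,g_A^{(0)}/\delta}{M+m}. \tag{23}
$$

A 50% OZI suppression means $\delta=g_A^{(0)}$. Because the $\eta'$ and nucleon masses are close, (23) is then nearly zero.

The cancellation persists with physical quark masses. We take

$$
M=0.939,\quad m_{\eta'}=0.958,\quad m_\eta=0.548,\quad m_\pi=0.138,\quad m_K=0.496,\quad F=0.0924
$$

in GeV, together with $\tilde m^2=0.73\ {\rm GeV}^2$, $g_A^{(3)}=1.27$ and $g_A^{(8)}=0.58$. These give $\theta=-18.2^\circ$ and $z_{\eta'}=0.0262\ {\rm GeV}^3$. Physical $\eta$ and $\eta'$ masses are used in the kinematics.

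At the $\eta'$ threshold, $t=-0.900\ {\rm GeV}^2$. There $d_u=1.089$, $d_s=0.729$ and $\mathcal D=7.015$ in ${\rm GeV}^{-2}$, so

$$
f=0.138\,g_A^{(0)}+0.0171\,g_A^{(8)}-0.195\,\delta. \tag{24}
$$

In the spin scenario, $\Delta_u=\frac12g_A^{(8)}-\delta/3$ and $\Delta_s=-\delta/3$. Then $n=g_A^{(8)}d_u-\delta\mathcal D/3$, and

$$
f=\frac13\Big[g_A^{(0)}-g_A^{(8)}\Big(1-\frac{3d_u}{\mathcal D}\Big)\Big]=\frac13\big[g_A^{(0)}-0.31\big]. \tag{25}
$$

This proves (4). For comparison, COMPASS finds $g_A^{(0)}=0.33\pm0.06$ [15]. The zero moves by less than 0.01 if the tree-level mass $m_{\eta'}=0.985$ GeV is used. It moves to 0.26 if one takes $\tilde m^2=1\ {\rm GeV}^2$, as in [2].

As $g_A^{(0)}$ runs from 0.2 to 0.35, the ratio (4) falls monotonically from $0.29$ to $-0.17$. The gluonic cross-section is thus suppressed by a factor of at least 11.

At $g_{QNN}=2.45$ one has $\delta=0.295$, and the ratio is $0.09$. With our parameters, the contact term alone would reach $0.21\ {\rm fm}^4$ for $|\mathcal C|\simeq3.9\ {\rm GeV}^{-3}$ (Ref. [1] quotes 1.8). The amplitude $\mathcal A_Q$ would need $|\mathcal C|\simeq46\ {\rm GeV}^{-3}$.

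For $\eta$ production, (25) is evaluated at $t=-Mm_\eta$, and the zero lies at $g_A^{(0)}=0.21$. The ratio of gluonic $\eta$ to $\eta'$ amplitudes is $-\tan\theta\,f(-Mm_\eta)/f(-Mm_{\eta'})$. It can exceed unity despite the small mixing angle.

### 4.2 Rescattering and unitarity

Could a large $\mathcal C$ compensate for the screening?

At large $\mathcal C$, the emitted meson rescatters from its nucleon through the same vertex. We sum this s-channel chain to all orders.

By (9), the $Q$ propagator is proportional to

$$
-\frac{F^2}{2\mathcal D(q^2)}=-\frac{\tilde m^2F^2}6+\sum_P\frac{z_P^2}{m_P^2-q^2}.
$$

Let $\Sigma(\hat\ell)$ be the bubble formed from this propagator and a nucleon, at total momentum $\ell$. The vertex is momentum independent, so the chain is a geometric series. At threshold $\bar u_1'\hat\ell=W\bar u_1'$, with $W=M+m_{\eta'}$. The chain therefore replaces $2\mathcal C/F^4$ by the number $\tau$ defined by

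$$
\frac1\tau=\frac{F^4}{2\mathcal C}-\Sigma(W). \tag{26}
$$

The real part of $\Sigma$ depends on the regulator, but we will not need it. The imaginary part comes from the $\eta N$ cut, which is the only open channel in this bubble:

$$
{\rm Im}\,\Sigma(W)=z_\eta^2\,\frac{\kappa\,(\sqrt{M^2+\kappa^2}+M)}{8\pi W}. \tag{27}
$$

Here $\kappa=0.576$ GeV is the $\eta N$ centre of mass momentum.

The same $\tau$ appears in production and in elastic scattering, because it does not depend on the virtuality of the incoming $Q$. The chain contributes $\mathcal A_Q=\frac12\tau z_{\eta'}f$ to production. It contributes

$$
a_Q=\frac{\tau z_{\eta'}^2}{4\pi(1+m_{\eta'}/M)}
$$

to the $\eta'N$ scattering length, with positive $a_Q$ meaning attraction at weak coupling. Eliminating $\tau$,

$$
\mathcal A_Q=\frac{2\pi}{z_{\eta'}}\Big(1+\frac{m_{\eta'}}M\Big)\,a_Q\,f(-Mm_{\eta'})=3.73\ {\rm fm}^3\times a_Q\,f. \tag{28}
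$$

This relation holds at tree level and for the whole chain. It contains neither $\mathcal C$ nor the regulator.

Since $\mathcal C$ is real, (26) implies $|\tau|\le1/{\rm Im}\,\Sigma$. For every $\mathcal C$ we therefore have

$$
|a_Q|\le\frac{2M\cot^2\theta}{\kappa(\sqrt{M^2+\kappa^2}+M)}=2.9\ {\rm fm},\qquad|\mathcal A_Q|\le10.8\,|f|\ {\rm fm}^4. \tag{29}
$$

In the spin scenario, the chain cannot reach $0.21\ {\rm fm}^4$ for any $\mathcal C$ if $|g_A^{(0)}-0.31|\le0.05$. At $g_{QNN}=2.45$ the bound is $0.09\ {\rm fm}^4$.

A stronger limit follows if $|a_Q|$ does not exceed the measured $|a_{\eta'p}|\simeq0.40$ fm. Then $|\mathcal A_Q|\le0.055\ {\rm fm}^4$ over the whole range $g_A^{(0)}=0.2$–$0.35$ of the spin scenario. On its own, this is at most 7% of the measured cross-section.

Outside the spin scenario, (14) determines $\delta$ from $g_{\eta'NN}$. Table 1 shows the result. Production data favour $g_{\eta'NN}\lesssim2.5$ [16], whereas the spin scenario gives 3.5. In part of the favoured range the contact term has the wrong sign, and $\mathcal A_Q$ remains non-zero when $g_{QNN}=0$.

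| $g_{\eta'NN}$ | $g_{QNN}$ | contact value $-\delta/3$ | complete $f$ | $\lvert\mathcal A_Q\rvert$ (fm$^4$) |
|---|---|---|---|---|
| 0 | −1.62 | 0.065 | 0.094 | 0.14 |
| 1.0 | −0.56 | 0.023 | 0.069 | 0.10 |
| 1.5 | −0.04 | 0.001 | 0.056 | 0.08 |
| 2.5 | 1.02 | −0.041 | 0.032 | 0.05 |
| 3.5 | 2.07 | −0.083 | 0.007 | 0.01 |

*Table 1: Threshold values for $g_A^{(0)}=0.33$. The last column uses (28) with $|a_Q|=0.40$ fm.*

## 5 The isospin ratio

Two amplitudes describe threshold production, whatever the mechanism [17]. In (22) they lead to orthogonal final spin states, and each satisfies ${\rm Tr}\,T_I^\dagger T_I=16|\mathcal A_I|^2\vec p^{\,2}$. The $pn$ amplitude is $(T_1+T_0)/2$, and the $pp$ phase space carries a factor $\frac12$ for identical particles. With initial and final state interactions removed,

$$
R=\frac12\left(1+\frac{|\mathcal A_0|^2}{|\mathcal A_1|^2}\right). \tag{30}
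$$

### 5.1 Interference with pion exchange

The amplitude $\mathcal A_Q$ alone gives $R=1$, in agreement with [1]. However, the same Lagrangian contains pion exchange whenever $g_{\eta'NN}\neq0$. Equation (22) gives the relation

$$
\mathcal A_1-\mathcal A_0=4Y=0.105\,g_{\eta'NN}\ {\rm fm}^4,
$$

which is independent of $\mathcal C$. Inserting (22) into (30), with $X$ and $Y$ real at tree level,

$$
R-1=\frac{4Y(Y-X)}{(X+Y)^2}. \tag{31}
$$

The dependence on the gluonic share is not monotonic. One finds $R=5$ at $X=0$, $R=1$ at $X=Y$, and the minimum $R=\frac12$ at $X=3Y$. The ratio diverges at $X=-Y$.

For example, take $g_A^{(0)}=0.33$ and $g_{\eta'NN}=1.5$. Then $Y=0.040\ {\rm fm}^4$ and $X=(0.003+0.21\,a_Q/{\rm fm})\ {\rm fm}^4$. At $|a_Q|=0.40$ fm the gluonic amplitude is about twice the pion amplitude. Yet $R=0.53$ for attraction and $R\simeq12$ for repulsion. In this theory, $R$ is mainly sensitive to the sign of the gluonic $\eta'N$ interaction.

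### 5.2 Flavour-blind contact interactions

There is also a general obstruction to using $R$ as a test for glue. Consider

$$
\mathcal L'=Q\Big[b_S\,(\bar Ni\gamma_5N)(\bar NN)+\frac{b_T}4\,(\bar N\sigma^{\mu\nu}N)(\bar N\sigma_{\mu\nu}i\gamma_5N)\Big], \tag{32}
$$

with real $b_S$ and $b_T$. In three flavours, each bilinear is understood as ${\rm Tr}\,\bar B\Gamma B$.

Both terms couple $Q$ only to flavour-singlet bilinears. They have the same dimension, respect $C$, $P$, $T$ and chiral symmetry, and leave the anomaly unchanged. The first has the structure of (2).

Let $\vec\alpha=\gamma^0\vec\gamma$ and $\vec s=\gamma_5\vec\alpha$. The second four-nucleon operator equals $ib_T(\bar N\vec sN)\cdot(\bar N\vec\alpha N)$. At threshold,

$$
\bar u'\vec s\,u=\mathcal N\vec\sigma,\qquad\bar u'\vec\alpha\,u=\mathcal N\,\frac{\vec\sigma\,(\vec\sigma\cdot\vec p)}{E+M}.
$$

Together with (19), these give the amplitude before antisymmetrisation:

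$$
\frac{z_{\eta'}}{2M}\,(b_S+b_T\,\vec\sigma_1\!\cdot\!\vec\sigma_2)\;i(\vec\sigma_1-\vec\sigma_2)\cdot\vec p .
$$

The factor $\vec\sigma_1\cdot\vec\sigma_2$ acts on the final state. By the Pauli principle that state is a spin singlet for $I=1$ and a spin triplet for $I=0$. Hence

$$
\mathcal A_1=\frac{z_{\eta'}}{2M}(b_S-3b_T),\qquad\mathcal A_0=\frac{z_{\eta'}}{2M}(b_S+b_T). \tag{33}
$$

This linear map is invertible. Flavour-blind gluonic couplings can therefore reproduce *every* real pair of threshold amplitudes, and so every $R\ge\frac12$. The underlying interchange of spin and isospin is the Fierz ambiguity familiar from nuclear contact forces [18].

The tensor term alone gives $R=5/9$. The choice $b_T/b_S=\frac12$ reproduces the pion-exchange amplitudes, with $R=5$. An admixture $b_T/b_S\simeq0.22$ gives $R\simeq6.5$, the value measured for the $\eta$ and attributed to isovector exchange [19].

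Thus a large $R$ does not exclude gluonic production, and by (31) $R=1$ does not establish it.

## 6 Range of validity

Equation (18) is the complete tree amplitude of the Lagrangian in Ref. [1]. Equations (28) and (29) hold for the specified s-channel chain, which is a subset of the loop graphs. The conclusion of Section 5.2 needs only the symmetries and the Pauli principle.

The numerical values are not controlled predictions of QCD. The momentum transfer is close to 1 GeV, and the Lagrangian omits vertex form factors, vector mesons and nucleon resonances. A form factor common to all the linear nucleon couplings would leave (4) unchanged. Unequal form factors, or distortion of the nucleon waves, would move the zero.

Our comparisons with $0.21\ {\rm fm}^4$ use the final state prescription of Refs. [1, 9]. Its absolute normalisation is model dependent [20], although a common factor cancels in (4).

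The additional four-baryon couplings of Ref. [2] are absent from the Lagrangian of Ref. [1]. Their threshold structure is that of $b_S$. They would add an independent, unscreened constant to $X$, leaving $\mathcal A_Q$, the difference $\mathcal A_1-\mathcal A_0$ and Eq. (31) unchanged.

Finally, $f(t)$ is a matrix element of a local QCD operator. A lattice determination at $t\simeq-0.9\ {\rm GeV}^2$ could replace (24), and would test the cancellation directly.

## References

[1] S. D. Bass, *Gluonic effects in η and η′ physics*, hep-ph/0111180.

[2] S. D. Bass, Phys. Lett. B463 (1999) 286, hep-ph/9907373.

[3] S. D. Bass and P. Moskal, Rev. Mod. Phys. 91 (2019) 015003.

[4] J. Klaja et al., arXiv:1003.4378; J. Klaja, arXiv:0909.4399.

[5] E. Czerwiński et al., Phys. Rev. Lett. 113 (2014) 062004.

[6] A. V. Anisovich et al., Phys. Lett. B785 (2018) 626.

[7] R. Sekiya et al., Phys. Rev. Lett. 136 (2026) 142501; Y. Matsumura et al., Phys. Rev. Lett. 137 (2026) 051901; A. Gal, arXiv:2610.40173.

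[8] G. M. Shore and G. Veneziano, Nucl. Phys. B381 (1992) 23.

[9] V. Bernard, N. Kaiser and U.-G. Meißner, Eur. Phys. J. A4 (1999) 259, nucl-th/9806013.

[10] K. Nakayama et al., nucl-th/9908077; L. P. Kaptari and B. Kämpfer, arXiv:0804.2019; F. Huang, H. Haberzettl and K. Nakayama, arXiv:1208.2279.

[11] S. D. Bass, S. Wetzel and W. Weise, hep-ph/0007293.

[12] A. Tarasov and R. Venugopalan, Phys. Rev. D105 (2022) 014020.

[13] D. J. Gross, S. B. Treiman and F. Wilczek, Phys. Rev. D19 (1979) 2188; K. Fukushima and T. Uji, arXiv:2607.03123.

[14] P. Di Vecchia and G. Veneziano, Nucl. Phys. B171 (1980) 253; C. Rosenzweig, J. Schechter and C. G. Trahern, Phys. Rev. D21 (1980) 3388.

[15] V. Yu. Alexakhin et al. (COMPASS), Phys. Lett. B647 (2007) 8.

[16] P. Moskal et al., Phys. Rev. Lett. 80 (1998) 3202.

[17] M. P. Rekalo and E. Tomasi-Gustafsson, nucl-th/0105007.

[18] S. Weinberg, Phys. Lett. B251 (1990) 288.

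[19] H. Calén et al., Phys. Rev. C58 (1998) 2667.

[20] C. Hanhart and K. Nakayama, Phys. Lett. B454 (1999) 176, nucl-th/9809059.
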